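\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\newcommand\bbA{{\mathbb A}}
\newcommand\bbF{{\mathbb F}}
\newcommand\bbG{{\mathbb G}}
\newcommand\bbP{{\mathbb P}}
\newcommand\bbQ{{\mathbb Q}}
\newcommand\bbZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\fp{{\mathfrak p}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\E{\operatorname{E}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\BSL{\operatorname{BSL}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Spec{\operatorname{Spec}}

\title{The non-stable Whitehead groups of a polynomial ring}
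\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative $\bbQ$-algebra and $n \geq 3$. We show that a
stably elementary matrix in $\SL_n(R[t])$ which equals the identity at
$t=0$ is elementary, whatever the dimension and the singularities of
$R$. More precisely, the non-constant part of $\SL_n(R[t])/\E_n(R[t])$
is the sum of the Adams eigenspaces of weights $2,\ldots,n$ in
$NK_1(R)$. We give applications to graded rings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The elementary matrices of size $n \geq 3$ over a commutative ring $A$
generate a normal subgroup $\E_n(A)$ of $\SL_n(A)$. The quotient
$W_n(A)$ is the \emph{non-stable Whitehead group}; it measures the
failure of Gaussian elimination over $A$. The direct limit of these
groups is the abelian group $SK_1(A)$, which can often be computed by
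the methods of algebraic $K$-theory. The groups $W_n(A)$ agree with
their limit when $n$ is large compared with the dimension of $A$. Below
that range they need not even be abelian, as van der Kallen and Bak
showed with algebras over the real or complex numbers (see
\cite{vdK89,Bak91}). In particular, a matrix may become elementary after
adding an identity block without being elementary itself.

For a polynomial ring $R[t]$, the group $W_n(R[t])$ is the product of
$W_n(R)$ and of the subgroup $N_n(R)$ of classes that are trivial at
$t=0$. The latter maps to Bass's group $NK_1(R)$, and it is understood
in two cases. If $R$ is noetherian of dimension $d$ and
$n \geq \max(3,d+2)$, then $W_n(R[t]) \cong SK_1(R[t])$ by a theorem of
Suslin \cite{Su77a}. If $R$ is regular and essentially of finite type
over a field, then $N_n(R)$ is trivial by a theorem of Vorst \cite{Vo81};
see \cite{St14} for other reductive groups.

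This leaves the problem of determining $N_n(R)$ when $R$ is singular and
$n$ is small, and first of all of deciding whether a stably elementary
matrix $g(t)$ with $g(0)=1$ is elementary. It is the counterpart for
matrices of the questions of Suslin and Swan on stably free modules over
$R[t]$, for which we refer to \cite{La06}. The stable range has been
improved by one for smooth affine algebras over suitable fields
\cite{RK94} and for positively graded domains \cite{Ban23}, and the
surjective half of Suslin's theorem has been extended to monoid rings
\cite{Gu18}. All these bounds grow with the dimension of the ring or of
its coefficients. The closest result that is free of such a bound is due
to Rao and Sharma \cite{RS17}: the group $N_n(R)$ is abelian.

Here we solve the problem for all rings containing $\bbQ$. We show that
$N_n(R) \to NK_1(R)$ is injective for every $n \geq 3$, and that its image
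is the sum of the eigenspaces of weights $2,\ldots,n$ for the Adams
operations (Theorem \ref{thm:main}). Injectivity also holds for
noetherian rings of dimension $d$ and of prime characteristic $p > d+1$
(Theorem \ref{thm:p}); we do not settle the case of smaller primes.

The same description applies to any non-negatively graded $\bbQ$-algebra
(Corollary \ref{cor:graded}). For the cone over a smooth projective
variety $X$, it follows that $W_n$ is a subgroup of $W_{n+1}$ with
quotient $\bigoplus_{j \geq 1} H^{n-1}(X,\Omega^n_{X/\bbQ}(j))$
(Corollary \ref{cor:cone}). For example, over the cone of a smooth quadric
of dimension $2r-1$ defined over $\overline{\bbQ}$, all matrices of
determinant $1$ and size $3,\ldots,r$ are elementary, and this fails in
every larger size.

The main step holds over any commutative ring: if a prime $\ell$ is
invertible in $R$, then $N_n(R)$ has no $\ell$-torsion, and it is
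$\ell$-divisible once $R$ contains suitable roots of unity
(Theorem \ref{thm:div}). The stable version of this statement is
classical, see \cite{We81,Bas10}. Its proofs rely on Higman's
linearization or on transfers, and both enlarge the matrices. To keep
the size fixed, we consider the matrix $g(t/(1-y^\ell))$ on the projective
line with coordinate $y$. It equals $g(t)$ at $0$ and the identity at
$\infty$, and it has $\ell$ poles which are permuted by the roots of unity.
We construct a decomposition into partial fractions for classes in $W_n$
(Proposition \ref{prop:polar} and Lemma \ref{lem:dec}); the $\ell$ poles
then contribute equally to the class of $g$.

It remains to compute $W_n$ up to torsion. For this we lift to smooth
algebras, in the spirit of the observation of Bhatt and Lurie that
connective $K$-theory is determined by its values on such algebras (see
\cite[App.~A]{EHKSY20}). There the required results follow from the work
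of Morel \cite{Mo12}, Asok, Hoyois and Wendt \cite{AHW18}, and Asok,
Fasel and Hopkins \cite{AFH22} on $\bbA^1$-homotopy theory. The patching
arguments of Section \ref{sec:line} build on those of Horrocks, Quillen
and Suslin \cite{Ho64,Qu76,Su77a}.

\medskip

\noindent
{\bf Notation.}
Rings are commutative with unit, and $n$ is an integer $\geq 3$. We put
$$
W_n(A) := \SL_n(A)/\E_n(A), \qquad
N_n(A) := \ker\big(W_n(A[t]) \to W_n(A)\big),
$$
where the map is given by $t \mapsto 0$. The index $n$ is omitted when it
is fixed, and the variable used for $N(A)$ may bear any name. We write
$W(U)$ for $W(\cO(U))$ if $U$ is an affine scheme. Substitution of
$\varphi$ for the variable in a matrix or a class $\gamma$ is denoted by
$\gamma(\varphi)$. The groups $\SL_r$ are embedded in each other by adding
identity blocks, and $NK_1(R)$ is the kernel of $K_1(R[t]) \to K_1(R)$.

\section{Matrices on the projective line}
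\label{sec:line}

In this section, $A$ denotes an arbitrary ring.

\subsection{Elementary matrices}
\label{subsec:elementary}

We shall use the following classical results. For (E1)--(E4), see
\cite{Su77a}, \cite{Qu76} and \cite[Chap.~V, VI]{La06}; for (E5), see
\cite[Lem.~2.4]{Vo81} and \cite[Sec.~4]{Gu18}.

\smallskip

\noindent
(E1) The subgroup $\E_n(A)$ is normal in $\GL_n(A)$. The functor $W$
commutes with filtered colimits, and is trivial on local rings and on
Euclidean domains. A matrix of $\SL_n(A)$ which is congruent to $1$ modulo
the Jacobson radical is elementary.

\smallskip

\noindent
(E2) Let $f \in A$ and $P \in \E_n(A_f[T])$ with $P(0)=1$. For some $k$,
the matrix $P(f^kT)$ is the image of some $\widetilde P \in \E_n(A[T])$
with $\widetilde P(0)=1$.

\smallskip

\noindent
(E3) The map $N(A) \to \prod_{\fp \in \Spec A} N(A_\fp)$ is injective.

\smallskip

\noindent
(E4) Let $h \in A[y]$ be monic. Then $W(A[y]) \to W(A[y]_h)$ is injective.
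A finitely generated projective $A[y]$-module which becomes free over
$A[y]_h$ is free.

\smallskip

\noindent
(E5) Let $B \to B'$ be a homomorphism and let $f \in B$ be a non-zero
divisor in both rings, such that $B/fB \cong B'/fB'$. Then $B$ is the
fibered product of $B_f$ and $B'$ over $B'_f$, and
$\E_n(B'_f) = \E_n(B_f)\,\E_n(B')$.

\smallskip

The next lemma is the commutativity principle of \cite{RS17}.

\begin{lemma}\label{lem:central}
The subgroup $N(A)$ is central in $W(A[t])$. Thus
$W(A[t]) = W(A) \times N(A)$, functorially in $A$.
\end{lemma}

\begin{proof}
Let $g \in N(A)$ and $h \in W(A[t])$. The commutator of $g(xt)$ and $h(t)$
lies in $N(A[t])$ with respect to the variable $x$. It is trivial over
each local ring of $A[t]$, because $h$ is. Apply (E3) and put $x=1$.
\end{proof}

We also need a form of (E2) for rings that are not polynomial rings.

\begin{lemma}\label{lem:dilation}
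Let $C$ be a ring, $f \in C$, and $z \in C$ a non-zero divisor. Let $\delta$
be an endomorphism of $C$ such that $\delta(f)=f$ and $\delta(z)=fz$. The
following assertions hold for all large $m$.

\smallskip

\noindent
(1) If two matrices $X,Y$ over $C$ are congruent modulo $z$ and have the
same image over $C_f$, then $\delta^m X = \delta^m Y$.

\smallskip

\noindent
(2) If $Q \in \SL_n(C_f)$ is congruent to $1$ modulo $z$, then $\delta^m Q$
lifts to a matrix of $\SL_n(C)$ which is congruent to $1$ modulo $z$.

\smallskip

\noindent
(3) If, in addition, $Q$ is a product of $\SL_n(C_f)$-conjugates of
elementary matrices $e_{ij}(zc)$, $c \in C_f$, then such a lift may be
found in $\E_n(C)$.
\end{lemma}

\begin{proof}
Each conclusion is preserved by $\delta$, so one value of $m$ suffices.

(1) Write $X-Y = zD$. Then $f^m D = 0$ for some $m$, and
$\delta^m(zD) = z\,\delta^m(f^mD) = 0$.

(2) Write $Q = 1+zD$, and choose $k$ such that $f^kD$ is the image of a
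matrix $\widetilde D$ over $C$. Then $1+z\,\delta^k \widetilde D$ lifts
$\delta^k Q$. Apply (1) to its determinant.

(3) We may assume that $Q = P(z)$, where
$P(T) = \sigma e_{ij}(cT) \sigma^{-1}$. This matrix lies in $\E_n(C_f[T])$
by (E1). Take $k$ and $\widetilde P$ as in (E2), apply $\delta^k$ to the
coefficients of $\widetilde P$, and put $T=z$. The result lifts
$\delta^k Q$.
\end{proof}

\subsection{Polar parts}
\label{subsec:polar}

Let $A\la y \ra$ be the localization of $A[y]$ at all monic polynomials.
Put $s := 1/y$ and
$$
O_A := (1+sA[s])^{-1} A[s].
$$
This is the ring of functions defined in some Zariski neighborhood of the
section $\infty$ of $\bbP^1_A$, and $A\la y \ra = O_A[1/s]$. Since $s$ lies
in the Jacobson radical of $O_A$, we have
\begin{equation}\label{eqn:local}
W(O_A) = W(A)
\end{equation}
by (E1). By (E4), we may view $W(A[y])$ as a subgroup of $W(A\la y \ra)$.

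Let $h \in A[y]$ be monic of degree $d$ and divisible by $y$, and put
$h^* := s^d h(1/s) \in 1+sA[s]$. The spectra of $A[y]$ and $A[s]_{h^*}$
cover $\bbP^1_A$, and their intersection is the spectrum of $A[y]_h$.

\begin{lemma}\label{lem:local}
Assume that $A$ is local. Every $g \in \SL_n(A[y]_h)$ can be written as
$$
g = g_1 \, e \, g_2, \qquad
g_1 \in \SL_n(A[y]), \quad e \in \E_n(A[y]_h), \quad
g_2 \in \SL_n(A[s]_{h^*}).
$$
As a consequence, $W(A\la y \ra) = W(A[y]) = N(A)$.
\end{lemma}

\begin{proof}
This is Horrocks's argument. We may assume $A$ noetherian; let $\kappa$ be
its residue field. The ring $\kappa[y]_h$ is Euclidean and $\E_n$ is normal,
so we may assume that $g$ reduces to $1$ over $\kappa$. The vector bundle
on $\bbP^1_A$ with transition matrix $g$ is then trivial on the closed
fiber. Since $H^1(\bbP^1_\kappa,\cO)=0$, a basis of sections on that fiber
lifts, and the bundle is trivial. Thus $g = g_1g_2$ with $g_1$, $g_2$
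invertible on the two charts. The unit $\det g_1 = \det g_2^{-1}$ is defined
on $\bbP^1_A$, hence lies in $A$, and we may normalize it to $1$. The last
assertion follows from (\ref{eqn:local}), as $W(A)$ is trivial.
\end{proof}

For an arbitrary $A$, a class in $W(A\la y \ra)$ need not be polynomial.
We now show that the polynomial classes which represent it over the local
rings of $A$ can nevertheless be glued.

\begin{proposition}\label{prop:polar}
Let $\gamma \in W(A\la y \ra)$.

\smallskip

\noindent
(1) There is a unique $\gamma^+ \in N(A)$ which has the same image as
$\gamma$ in $W(A_\fp\la y \ra)$ for every prime $\fp$ of $A$.

\smallskip

\noindent
(2) If $\gamma^+ = 1$, then $\gamma(y+a) = \gamma(y)$ for all $a \in A$.
\end{proposition}

\begin{proof}
Uniqueness follows from (E3) and (E4). Put $C := A[z]\la y \ra$, and let
$J$ be the set of those $a \in A$ such that
$$
\gamma(y+az)\,\gamma(y)^{-1} \in W(A[z,y]) \subseteq W(C).
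$$
For $b \in A$, the substitutions $z \mapsto bz$ and $y \mapsto y+bz$ are
endomorphisms of $C$ which preserve $A[z,y]$. It follows that $J$ is an
ideal. We claim that $J=A$.

Represent $\gamma$ by $g \in \SL_n(A[y]_h)$ with $h$ as above, and let $\fp$
be a prime. The factorization $g = g_1 e g_2$ of Lemma \ref{lem:local} over
$A_\fp$ is defined over $A_f$ for some $f \notin \fp$. Denote by a prime the
substitution $y \mapsto y+z$, that is, $s \mapsto s/(1+zs)$. Over $C_f$ we
have
\begin{equation}\label{eqn:three}
g' = Q_1 \, Q_3 \, g \, Q_2,
\end{equation}
where
$$
Q_1 := g_1' g_1^{-1}, \qquad Q_2 := g_2^{-1} g_2', \qquad
Q_3 := g_1 \, (e' e^{-1}) \, g_1^{-1}.
$$
The matrix $Q_1$ is defined over $A[z,y]_f$ and congruent to $1$ modulo $z$.
The matrix $Q_2$ is defined over $(O_{A[z]})_f$ and congruent to $1$ modulo
$zs$. Finally, $e$ and $e'$ are given by the same word in elementary
matrices, with parameters that are congruent modulo $z$. Hence $Q_3$ is a
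product of conjugates of matrices $e_{ij}(zc)$, $c \in C_f$.

Let $\delta$ be the substitution $z \mapsto fz$. Apply Lemma
\ref{lem:dilation} to the pairs $(A[z,y],z)$, $(O_{A[z]},zs)$ and $(C,z)$.
For large $m$, it provides lifts of $\delta^m Q_1$ to $\SL_n(A[z,y])$, of
$\delta^m Q_2$ to $\SL_n(O_{A[z]})$, and of $\delta^m Q_3$ to $\E_n(C)$, all
congruent to $1$ modulo $z$. The second lift is congruent to $1$ modulo $s$,
and hence elementary. By Lemma \ref{lem:dilation}(1), the lift of
(\ref{eqn:three}) holds over $C$ after applying a further power of $\delta$.
So $J$ contains a power of $f$, which proves the claim.

Thus $\gamma(y+z)\gamma(y)^{-1} = \Delta(y,z)$ for some
$\Delta \in W(A[z,y])$, and $\Delta(y,0)=1$ by (E4). Let $p \in N(A_\fp)$ be
the image of $\gamma$ in $W(A_\fp\la y \ra)$. By (E4) for the ring
$A_\fp[z]$, we have
\begin{equation}\label{eqn:delta}
\Delta(y,z) = p(y+z)\,p(y)^{-1} \quad \text{in } W(A_\fp[z,y]).
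\end{equation}
Therefore $\gamma^+(z) := \Delta(0,z)$ satisfies (1).

If $\gamma^+=1$, then $\Delta$ is trivial over each $A_\fp[z,y]$ by
(\ref{eqn:delta}). As $\Delta$ lies in $N(A[y])$ with respect to $z$, it is
trivial by (E3). Putting $z=a$ yields (2).
\end{proof}

We call $\gamma^+$ the \emph{polar part} of $\gamma$. By uniqueness, the
map $\gamma \mapsto \gamma^+$ is a group homomorphism which commutes with
change of the ring $A$ and with the maps $W_n \to W_{n+1}$. Moreover,
\begin{equation}\label{eqn:poly}
\gamma^+ = \gamma \, \gamma(0)^{-1} \quad \text{if } \gamma \in W(A[y]).
\end{equation}

\subsection{Regular classes and locally trivial classes}
\label{subsec:regular}

By a \emph{point} of $\bbP^1_A$, we mean the section $\infty$ or a section
$y=b$, where $b \in A$. We put $u_\infty := y$ and $u_b := 1/(y-b)$. Let $D$
be a non-empty finite set of pairwise disjoint points, and
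$U := \bbP^1_A \setminus D$. For each $b \in D$, the ring $\cO(U)$ is the
localization of $A[u_b]$ at a monic polynomial. Hence any $\gamma \in W(U)$
has a \emph{germ} at $b$ in $W(A\la u_b \ra)$, and a polar part at $b$.

\begin{definition}
A class is \emph{constant} if it comes from $W(A)$. We say that
$\gamma \in W(U)$ is \emph{regular at} $b$ if its germ at $b$ is constant, and
that $\gamma$ is \emph{locally trivial} if its image in $W(U_{A_\fp})$ is
trivial for every prime $\fp$ of $A$.
\end{definition}

The ring $A\la u_b \ra$ consists of the functions on punctured neighborhoods
of $b$. So regularity at $b$, and triviality of the polar part at $b$, do not
depend on the choice of a coordinate on $\bbP^1_A$.

\begin{lemma}\label{lem:regular}
Let $\gamma \in W(U)$.

\smallskip

\noindent
(1) If $b \in D$ and $D \neq \{b\}$, then $\gamma$ is regular at $b$ if and
only if it extends to a class on $U \cup \{b\}$.

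\smallskip

\noindent
(2) If $\gamma$ is regular at all points of $D$, then it is constant.

\smallskip

\noindent
(3) The class $\gamma$ is locally trivial if and only if all its polar parts
are trivial.

\smallskip

\noindent
(4) If $\gamma$ is locally trivial, and regular at all points of $D$ except
possibly one, then it is constant.
\end{lemma}

\begin{proof}
(1) A class which extends is regular, by (\ref{eqn:local}). For the converse,
move another point of $D$ to $\infty$. Let $B := \cO(U \cup \{b\})$ and
$f := y-b$, and let $B'$ be the ring of functions defined near $b$. After
multiplying by a constant class, $\gamma$ is represented by
$g \in \SL_n(B_f)$ which is elementary over $B'_f$. Write $g = e_1e_2$ as in
(E5). Then $e_1^{-1}g = e_2$ is defined over $B$.

(2) By (1), the class extends to an affine line. This does not change its
germ at the remaining point, and we conclude by (E4).

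(3) If the polar parts are trivial, then all germs are trivial over $A_\fp$.
So $\gamma$ is constant over $A_\fp$ by (2), and hence trivial. The converse is
clear.

(4) Extend $\gamma$ to an affine line by (1), and apply (3) and
(\ref{eqn:poly}).
\end{proof}

\subsection{Descent}
\label{subsec:descent}

The next result will allow us to enlarge the field of coefficients. It
takes the place of the transfer argument of stable $K$-theory.

\begin{proposition}\label{prop:descent}
Let $R$ be a ring and $\Phi \in R[y]$ a monic polynomial of positive degree,
such that $\Phi(0)$, $\Phi(1)$ and the discriminant of $\Phi$ are units. Put
$R' := R[y]/(\Phi)$. Let $r=1$ or $3 \leq r \leq n$.

If the image of $g \in N_n(R)$ in $N_n(R')$ is represented by a matrix of
$\SL_r(R'[t])$, then $g$ is represented by a matrix of $\SL_r(R[t])$. In
particular, $N_n(R) \to N_n(R')$ is injective.
\end{proposition}

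\begin{proof}
Put $A := R[t]$ and $B := A[y]$. Represent $g$ by a matrix, also denoted by
$g$, such that $g(0)=1$, and let
$$
\gamma := g\left( t \, \frac{\Phi(1)\,y}{\Phi(y)} \right) \in \SL_n(B_\Phi).
$$
Then $\gamma(0)=1$, $\gamma(1)=g$, and $\gamma$ is regular at $\infty$.

Over $R'$ we have $\Phi(y) = (y-a)\Psi(y)$, where $a$ is the tautological
root and $\Psi(a)$ is a unit. The ring $B' := (B \otimes_R R')_\Psi$ is \'etale
over $B$, and $B/\Phi B \cong B'/\Phi B'$. By assumption, $\gamma = \gamma' e$
over $B'_\Phi$, where $\gamma' \in \SL_r(B'_\Phi)$ and $e \in \E_n(B'_\Phi)$.

The rings $B_\Phi$ and $B'$ form an elementary Nisnevich cover of $B$. Gluing
free modules by means of $\gamma'$, we obtain a projective $B$-module of rank
$r$ which is free over $B_\Phi$, and hence free by (E4). Thus
$\gamma' = \gamma_1\gamma_2$ with $\gamma_1 \in \GL_r(B_\Phi)$ and
$\gamma_2 \in \GL_r(B')$. Their determinants are mutually inverse units of $B$,
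so we may assume that both are $1$. By (E1) and (E5),
$$
\gamma_1^{-1}\gamma = \gamma_2 \, e = e_1 e_2 \gamma_2, \qquad
e_1 \in \E_n(B_\Phi), \quad e_2 \in \E_n(B').
$$
Therefore $\beta := e_1^{-1}\gamma_1^{-1}\gamma$ lies in $\SL_n(B)$, and
$\gamma = \gamma_1 \beta$ in $W_n(B_\Phi)$.

Take polar parts at $\infty$. By (\ref{eqn:poly}), we obtain
$\beta\,\beta(0)^{-1} = (\gamma_1^+)^{-1}$, and this class comes from
$\SL_r(B)$, as polar parts commute with stabilization. Hence the class
$\gamma\,\beta(0)^{-1}$ comes from $\SL_r(B_\Phi)$. Evaluating at $y=0$ and
$y=1$, we see that $\beta(0)^{-1}$ and $g\,\beta(0)^{-1}$ lie in the image of
$\SL_r(A)$ in $W_n(A)$. So does $g$.
\end{proof}

\section{Divisibility of the groups $N_n(R)$}
\label{sec:divisibility}

\subsection{Symbols}
\label{subsec:symbols}

We fix a ring $R$ and apply the results of Section \ref{sec:line} to
$A := R[t]$. Let $U \subset \bbP^1_R$ be the complement of a non-empty finite
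set of disjoint points. We put
$$
M(U) := N(\cO(U)) \subseteq W(U_A),
$$
the group of classes that are trivial at $t=0$. By Lemma \ref{lem:central}, it
is abelian and it is a functorial direct factor of $W(U_A)$. We write it
additively. Its constant elements are those which come from $N(R)$. Since
polar parts commute with the map $A \to R$, $t \mapsto 0$, the polar parts of
an element of $M(U)$ lie in $M(\bbA^1)$.

Local triviality always refers to the primes of $A$, and not to those of $R$.
In particular, constant classes are locally trivial.

\begin{definition}
A \emph{symbol} is a locally trivial class $\theta \in M(\bbG_m)$ such that
$\theta(1)=0$.
\end{definition}

The model for this notion is the product, in stable $K$-theory, of an element
of $NK_0(R)$ with the class of the coordinate of $\bbG_m$.

\begin{lemma}\label{lem:dec}
Let $U$ be the complement of disjoint points $\infty, b_1, \ldots, b_r$ of
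$\bbP^1_R$, where $r \geq 1$, and let $\rho \in M(U)$ be locally trivial.
There are unique symbols $\theta_1,\ldots,\theta_r$ such that
$\rho - \sum_{j=1}^r \theta_j(y-b_j)$ is constant.
\end{lemma}

\begin{proof}
Let $h_1,h_2 \in A[y]$ be monic and comaximal. A matrix of
$\SL_n(A[y]_{h_1h_2})$ defines by gluing a projective $A[y]$-module, which is
free by (E4). So the matrix is a product of invertible matrices over
$A[y]_{h_1}$ and $A[y]_{h_2}$. Their determinants are units of $A[y]$, and may
be normalized to $1$. By induction on $r$ and projection to $M$, it follows
that
$$
\rho = \sum_{j=1}^r \eta_j(y-b_j), \qquad \eta_j \in M(\bbG_m).
$$
All terms but the $j$-th are regular at $b_j$. Hence the polar part of
$\eta_j$ at $0$ is that of $\rho$ at $b_j$, which vanishes. Let
$p_j \in M(\bbA^1)$ be the polar part of $\eta_j$ at $\infty$. Then
$\eta_j - p_j$ is locally trivial by Lemma \ref{lem:regular}(3). So the class
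$\sum_j p_j(y-b_j)$ is locally trivial on $U$, and it is constant by Lemma
\ref{lem:regular}(4). We obtain $\theta_j$ by subtracting from $\eta_j-p_j$ its
value at $1$.

For uniqueness, assume that $\sum_j \theta_j(y-b_j)$ is constant. Then each
$\theta_j$ is regular at $0$. It is therefore constant by Lemma
\ref{lem:regular}(4), and hence zero.
\end{proof}

The next lemma is an analogue of the relation $\la c^2 \ra = 1$ in
Milnor--Witt $K$-theory, see \cite[Chap.~3]{Mo12}.

\begin{lemma}\label{lem:square}
For any symbol $\theta$ and any unit $c$ of $R$, we have
$$
\theta(c^2u) = \theta(c^2) + \theta(u) \quad \text{in } M(\bbG_m).
$$
\end{lemma}

\begin{proof}
We write $\equiv$ for equality up to a constant class. Let
$\eta \in M(\bbG_m)$ be any locally trivial class. We claim that
\begin{equation}\label{eqn:three-term}
\eta\left(\frac{y-1}{y}\right) - \eta(y-1) + \eta(y) \equiv 0
\quad \text{on } \bbP^1 \setminus \{0,1,\infty\}.
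\end{equation}
At $\infty$, the first term is regular, and $\eta(y-1)$ and $\eta(y)$ have the
same germ by Proposition \ref{prop:polar}(2). At $1$, the third term is
regular. In the coordinate $w = 1/(y-1)$, the first two classes are
$\eta(1/(w+1))$ and $\eta(1/w)$, and they have the same germ by that
proposition again. Thus the left-hand side is regular at $1$ and $\infty$. It is
locally trivial, and the claim follows from Lemma \ref{lem:regular}(4).

Apply (\ref{eqn:three-term}) to the class $\eta(-u)$, and also substitute $1/y$
for $y$ in (\ref{eqn:three-term}). This yields
$$
\eta\left(\frac{1-y}{y}\right) - \eta(1-y) + \eta(-y) \equiv 0, \qquad
\eta(1-y) - \eta\left(\frac{1-y}{y}\right) + \eta\left(\frac{1}{y}\right)
\equiv 0.
$$
So the class $\eta(1/y)+\eta(-y)$ on $\bbG_m$ becomes constant on
$\bbG_m \setminus \{1\}$. It is therefore regular at $0$ and $\infty$, and Lemma
\ref{lem:regular}(2) gives
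\begin{equation}\label{eqn:inverse}
\eta(1/y)+\eta(-y) \equiv 0 \quad \text{on } \bbG_m.
\end{equation}
For $\eta(u) = \theta(cu)$, this reads $\theta(c/y)+\theta(-cy) \equiv 0$. For
$\eta = \theta$, with $y/c$ in place of $y$, it reads
$\theta(c/y)+\theta(-y/c) \equiv 0$. Subtracting and putting $y=-cu$, we get
$\theta(c^2u) \equiv \theta(u)$. The constant is found by taking $u=1$.
\end{proof}

\subsection{Division by a prime}
\label{subsec:division}

Let $\ell$ be a prime, and let $\Phi$ be the cyclotomic polynomial of the
primitive roots of unity of order $\ell^3$.

\begin{theorem}\label{thm:div}
Let $R$ be a ring in which $\ell$ is invertible.

\smallskip

\noindent
(1) If $\Phi$ has a root in $R$, then multiplication by $\ell$ is bijective on
$N_n(R)$.

\smallskip

\noindent
(2) In any case, $N_n(R)$ has no $\ell$-torsion.
\end{theorem}

\begin{proof}
(1) Let $\xi$ be a root of $\Phi$, and $\zeta := \xi^{\ell^2}$. Then
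$y^\ell-1 = \prod_{j=0}^{\ell-1}(y-\zeta^j)$, and the points $\zeta^j$ are
disjoint since $\ell$ is invertible. Also, $\zeta = c^{2\ell}$, where $c := \xi$
if $\ell=2$ and $c := \xi^{\ell(\ell+1)/2}$ otherwise. Let $U$ be the complement
of these $\ell$ points in $\bbP^1_R$.

Given $g \in N(R)$, consider
$$
\gamma := g\left(\frac{t}{1-y^\ell}\right) \in M(U).
$$
We have $\gamma(0) = g$ and $\gamma(\infty) = 0$. Let $p$ be the polar part of
$\gamma$ at $1$, and put
$$
\pi(y) := p\left(\frac{1}{y-1}\right) \in M(\bbP^1 \setminus \{1\}), \qquad
\rho(y) := \gamma(y) - \sum_{j=0}^{\ell-1} \pi(\zeta^j y) \in M(U).
$$
Since $\pi(\infty) = p(0) = 0$, we obtain
\begin{equation}\label{eqn:first}
\rho(0) - \rho(\infty) = g - \ell\,\pi(0).
\end{equation}

The terms $\pi(\zeta^jy)$ with $j \neq 0$ are regular at $1$, so the polar part
of $\rho$ at $1$ vanishes. As $\rho$ is invariant under $y \mapsto \zeta y$, all
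its polar parts vanish, and it is locally trivial by Lemma
\ref{lem:regular}(3).

In the coordinate $v := 1/(y-1)$, the scheme $U$ is the complement of $\infty$
and of the points $b_j := 1/(\zeta^j-1)$, $1 \leq j \leq \ell-1$. By Lemma
\ref{lem:dec}, there are unique symbols $\theta_j$ such that
$\rho - \sum_j \theta_j(v-b_j)$ is constant. The function $v-b_j$ takes the value
$-b_j$ at $y=\infty$, and the value $-1-b_j = -\zeta^j b_j$ at $y=0$. Using
Lemma \ref{lem:square} and the equality $\zeta^j = (c^{2j})^\ell$, we find
\begin{equation}\label{eqn:second}
\rho(0)-\rho(\infty)
= \sum_{j=1}^{\ell-1} \big(\theta_j(-\zeta^jb_j)-\theta_j(-b_j)\big)
= \ell \, \sum_{j=1}^{\ell-1} \theta_j(c^{2j}).
\end{equation}
By (\ref{eqn:first}) and (\ref{eqn:second}), we have $g = \ell\,\lambda(g)$,
where
$$
\lambda(g) := \pi(0) + \sum_{j=1}^{\ell-1} \theta_j(c^{2j}) \in N(R).
$$
The classes $\gamma$, $\pi$ and $\rho$ depend additively on $g$, and so do the
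$\theta_j$ by their uniqueness. Thus $\lambda$ is an endomorphism of $N(R)$,
inverse to multiplication by $\ell$.

(2) We have $\Phi(0)=1$ and $\Phi(1)=\ell$, and the discriminant of $\Phi$ is a
power of $\ell$ up to sign. By Proposition \ref{prop:descent}, the group $N(R)$
embeds in $N(R[y]/(\Phi))$, to which (1) applies.
\end{proof}

\begin{example}\label{ex:linear}
Suppose that $g = 1+t\nu \in \SL_n(R[t])$, so that $\nu$ is nilpotent. The
binomial series for $(1+t\nu)^{1/\ell}$ is then a polynomial matrix of
determinant $1$. By Theorem \ref{thm:div}, its class is the only $\ell$-th root
of that of $g$ in $N_n(R)$. Every class has such a linear representative if $n$
is allowed to grow, and this accounts for divisibility in the stable case.
\end{example}

\section{Comparison with stable $K$-theory}
\label{sec:comparison}

\subsection{Whitehead groups up to torsion}
\label{subsec:torsion}

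For any ring $A$, let $K_1^{(i)}(A)$ be the subspace of $K_1(A) \otimes \bbQ$
where each Adams operation $\psi^k$, $k \geq 1$, acts by $k^i$; see \cite{So85}.
If $S$ is a smooth affine scheme over a field, then
\begin{equation}\label{eqn:adams}
K_1(S) \otimes \bbQ = \bigoplus_{i \geq 1} K_1^{(i)}(S).
\end{equation}
Moreover, the Chern class
$c_i : K_1(S) \otimes \bbQ \to H^{2i-1}(S,\bbQ(i))$, with values in motivic
cohomology, is an isomorphism on the $i$-th summand and vanishes on the others
(see \cite{Bl86,Le94,Ri10}). For any algebra $A$ over a field, every element of
$K_1(A)$ is a pull-back of the tautological class in $K_1(\GL_m)$ for some $m$.
Hence (\ref{eqn:adams}) holds for $A$ as well.

In the rest of this subsection, $F$ is an algebraically closed field. We work
in the $\bbA^1$-homotopy category over $F$; homotopy classes $[\;,\;]$, loop
spaces, mapping spaces and homotopy sheaves $\pi_j$ are taken there. Put
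$Q_m := \SL_m/\SL_{m-1}$. This is the affine quadric $\sum_{i=1}^m x_iy_i = 1$,
and it is equivalent to $\bbA^m \setminus 0$ and to
$\Sigma^{m-1}\bbG_m^{\wedge m}$. We shall use the following results.

\smallskip

\noindent
(H1) We have $[S,\SL_n] = W_n(S)$ for any smooth affine $S$. Indeed, the
left-hand side consists of the naive homotopy classes \cite{Mo12,AHW18}, and
$N_n(\cO(S))$ is trivial \cite{Vo81}.

\smallskip

\noindent
(H2) There are fiber sequences $Q_m \to \BSL_{m-1} \to \BSL_m$, and
$\Omega\BSL_m \simeq \SL_m$. The spaces $\BSL_m$ are simply connected. If
$m \geq 3$, then $Q_m$ is simply connected and its pointed endomorphisms form
the group $GW(F) = \bbZ$; raising one coordinate of $\bbA^m \setminus 0$ to the
$k$-th power gives $k$ times the identity \cite{Mo12}.

\smallskip

\noindent
(H3) For any subring $\Lambda \subseteq \bbQ$, there is a localization
$Y \to Y_\Lambda$ of simply connected spaces, which tensors the homotopy sheaves
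with $\Lambda$. For $m \geq 2$, the fundamental class
$Q_m \to K(\bbZ(m),2m-1)$ induces isomorphisms on all sheaves
$\pi_j \otimes \bbQ$ \cite[Sec.~4, 5]{AFH22}.

\smallskip

Let us say that a map is a \emph{$\Lambda$-equivalence} if it induces
isomorphisms on all sheaves $\pi_j \otimes \Lambda$.

\begin{lemma}\label{lem:postnikov}
Let $Y \to Y'$ be a pointed $\Lambda$-equivalence of simply connected spaces,
and $S$ a smooth $F$-scheme of finite type. For every $x \in [S,\Omega Y']$,
there is a positive integer $e$, invertible in $\Lambda$, such that $x^e$ comes
from $[S,\Omega Y]$.
\end{lemma}

\begin{proof}
We have $[S,\Omega Y] = \pi_1\Map(S,Y)$, based at the constant map. Since $S$
has finite Nisnevich cohomological dimension, this group is unchanged when $Y$
is replaced with a high Postnikov stage $Y_j$. The principal fibrations
$Y_j \to Y_{j-1} \to K(\pi_jY,j+1)$ give exact sequences of groups, ending in
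$$
H^{j-1}(S,\pi_jY) \to \pi_1\Map(S,Y_j) \to \pi_1\Map(S,Y_{j-1}) \to
H^j(S,\pi_jY),
$$
where the first map has central image. So all the groups involved are
nilpotent. Localization at $\Lambda$ is exact on nilpotent groups
\cite[Chap.~I]{HMR75}, and it commutes with the cohomology of $S$. By induction
on $j$ and the five lemma, the maps
$\pi_q\Map(S,Y_j) \to \pi_q\Map(S,Y'_j)$, $q \geq 1$, become isomorphisms after
localization. For $q=1$, this implies the assertion, by \cite[Chap.~I]{HMR75}
again.
\end{proof}

For smooth algebras, the next statement is essentially a reformulation of the
splitting of $\SL_n$ by Suslin matrices obtained in \cite{AFH22}.

\begin{proposition}\label{prop:torsion}
Let $A$ be any $F$-algebra.

\smallskip

\noindent
(1) Each element of the kernel of $W_n(A) \to W_{n+1}(A)$ is killed by a power
of $n!$.

\smallskip

\noindent
(2) The image of $W_n(A)$ in $K_1(A) \otimes \bbQ$ is contained in
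$\bigoplus_{i=2}^n K_1^{(i)}(A)$, and it contains a positive multiple of every
element of that sum.
\end{proposition}

\begin{proof}
(1) We first reduce to the smooth case. Let $g \in \SL_n(A)$ be elementary in
$\SL_{n+1}(A)$. Then $g = \mu_0(a)$, where $a \in A^L$ and
$\mu_0 : \bbA^L \to \SL_{n+1}$ is a word in elementary matrices. The
$\E_{n+1}(F)$-conjugates of the root vectors span the Lie algebra of
$\SL_{n+1}$. So there is a product $w : \bbA^{L'} \to \SL_{n+1}$ of conjugates of
elementary matrices which satisfies $w(0)=1$ and is smooth at $0$. The morphism
$\mu(x,x') := \mu_0(x)\,w(x')$ is smooth along $\bbA^L \times 0$, and hence on
some principal open subset $V$ containing that subspace. Then
$S := V \cap \mu^{-1}(\SL_n)$ is smooth and affine. The matrix
$\mu|_S \in \SL_n(\cO(S))$ is elementary in $\SL_{n+1}(\cO(S))$, and its
pull-back under the $A$-point $(a,0)$ is $g$. We may thus assume that
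$A = \cO(S)$.

Put $Q := Q_{n+1}$ and $\Lambda := \bbZ[1/n!]$. By Suslin's theorem
\cite{Su77b}, the row $(x_1^{n!},x_2,\ldots,x_{n+1})$ over $\cO(Q)$ is the first
row of a matrix of determinant $1$, which we may take to be the identity at the
base point. By (H2), the endomorphism $\varphi := n! \cdot \mathrm{id}$ of $Q$
therefore factors through $\SL_{n+1} \to Q$. Composition with $\varphi$ is
multiplication by $n!$ on the group of pointed classes $Q \to Q_\Lambda$. This
group is a $\Lambda$-module, since $Q$ is a double suspension. It follows that
$\varphi_\Lambda$ is invertible, that is, $\varphi$ is a $\Lambda$-equivalence.

By (H1) and (H2), we have an exact sequence of groups
$$
\CD
[S,\Omega\SL_{n+1}] @>>> [S,\Omega Q] @>{\partial}>> W_n(S) @>>> W_{n+1}(S).
\endCD
$$
Write $g = \partial(x)$. By Lemma \ref{lem:postnikov}, there is a power $e$ of
$n!$ such that $x^e$ lies in the image of $\varphi_*$, and hence comes from
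$[S,\Omega\SL_{n+1}]$. Thus $g^e=1$.

(2) We claim that
$$
(c_2,\ldots,c_m) : \BSL_m \to P_m := \prod_{i=2}^m K(\bbZ(i),2i)
$$
is a $\bbQ$-equivalence for all $m \geq 1$. This is clear for $m=1$. In general,
$\BSL_{m-1}$ is equivalent to the complement of the zero section in the
universal bundle on $\BSL_m$. The Thom class of that bundle gives a
null-homotopy of $c_m$ on $\BSL_{m-1}$, and hence a map of fiber sequences
$$
\CD
Q_m @>>> \BSL_{m-1} @>>> \BSL_m \\
@VVV @VVV @VVV \\
K(\bbZ(m),2m-1) @>>> P_{m-1} @>>> P_m.
\endCD
$$
The left vertical map is adjoint to the restriction of the Thom class to a
fiber, so it is the fundamental class up to sign. The claim follows from (H3) by
induction.

The space $P_n$ is simply connected. By Lemma \ref{lem:postnikov}, for any smooth
affine $S$, the image of
$(c_2,\ldots,c_n) : W_n(S) \to \bigoplus_{i=2}^n H^{2i-1}(S,\bbQ(i))$ contains a
positive multiple of every element. The classes $c_1$ and $c_i$, $i>n$, vanish on
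$\BSL_n$. This proves (2) for smooth algebras.

For an arbitrary $A$, the first assertion follows by pull-back from $S = \SL_n$.
For the second, it suffices to treat the component of weight $i$ of a class in
$K_1(A)$, where $2 \leq i \leq n$. This is a pull-back of the component of weight
$i$ of the tautological class on some $S = \GL_m$.
\end{proof}

\subsection{Structure of $N_n(R)$}
\label{subsec:structure}

If $R$ is a $\bbQ$-algebra, then $NK_1(R)$ is a $\bbQ$-vector space \cite{We81}.
It is a direct summand of $K_1(R[t]) \otimes \bbQ$, stable under the Adams
operations. Thus it is the direct sum of its eigenspaces $NK_1^{(i)}(R)$,
$i \geq 1$.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative $\bbQ$-algebra and $n \geq 3$. Then the stabilization
map $N_n(R) \to NK_1(R)$ is injective, and it induces an isomorphism
$$
N_n(R) \cong \bigoplus_{i=2}^n NK_1^{(i)}(R).
$$
In particular, a matrix $g \in \GL_n(R[t])$ lies in $\E_n(R[t]) \, \GL_n(R)$ if
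and only if its class in $K_1(R[t])$ comes from $K_1(R)$.
\end{theorem}

\begin{proof}
First assume that $R$ is an algebra over $F = \overline{\bbQ}$. For every
$m \geq 3$, the group $N_m(R)$ is a $\bbQ$-vector space by Theorem \ref{thm:div}.
The kernel of $N_m(R) \to N_{m+1}(R)$ is torsion by Proposition
\ref{prop:torsion}(1), and hence trivial. So $N_n(R)$ embeds in the direct limit
of the $N_m(R)$, which is a subgroup of $NK_1(R)$.

The image is a $\bbQ$-subspace, contained in the sum of the eigenspaces of
weights $2,\ldots,n$ by Proposition \ref{prop:torsion}(2). Let $\alpha$ lie in
that sum. By the same proposition, some positive multiple $e\alpha$ is the class
in $K_1(R[t]) \otimes \bbQ$ of a matrix $h \in \SL_n(R[t])$. Then
$h(t)\,h(0)^{-1}$ defines an element of $N_n(R)$ with image $e\alpha$. Hence
$\alpha$ lies in the image.

Now let $R$ be arbitrary, and put $R_F := R \otimes_\bbQ F$. This is the filtered
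union of the rings $R \otimes_\bbQ k$, where $k \neq \bbQ$ runs over the number
fields. Proposition \ref{prop:descent} applies to each of them, with $\Phi$ the
minimal polynomial of a primitive element. Thus $N_n(R) \to N_n(R_F)$ is
injective, and so is $N_n(R) \to NK_1(R)$. The map $NK_1(R) \to NK_1(R_F)$
preserves weights, and it is injective by the transfer. Therefore the image of
$N_n(R)$ has weights $2,\ldots,n$.

Conversely, let $\alpha \in NK_1(R)$ have these weights. Its image in
$NK_1(R_F)$ comes from $N_n(R_F)$. In particular, $\alpha$ has determinant $1$,
so it comes from some $g \in N_m(R)$, $m \geq n$. Since $N_m(R_F)$ embeds in
$NK_1(R_F)$, the class $g$ is represented by a matrix of size $n$ over $R_F[t]$,
and hence over some $(R \otimes_\bbQ k)[t]$. By Proposition \ref{prop:descent}, it
is represented by some $h \in \SL_n(R[t])$. Then $h(t)\,h(0)^{-1}$ is an element
of $N_n(R)$ with image $\alpha$.

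The last assertion follows by applying injectivity to $g(t)\,g(0)^{-1}$.
\end{proof}

\begin{example}\label{ex:cohn}
The bound $n \geq 3$ cannot be lowered. For $R = \bbQ[x]$, Cohn's matrix
$$
\begin{pmatrix} 1+xt & x^2 \\ -t^2 & 1-xt \end{pmatrix}
$$
is stably elementary, but it does not lie in
$\E_2(R[t])\,\GL_2(R)$; see \cite{Co66}.
\end{example}

In positive characteristic, we obtain the following.

\begin{theorem}\label{thm:p}
Let $R$ be an $\bbF_p$-algebra.

\smallskip

\noindent
(1) If $p > n$, then $N_n(R) \to N_{n+1}(R)$ is injective.

\smallskip

\noindent
(2) If $R$ is noetherian of dimension $d$ and $p > d+1$, then
$N_n(R) \to NK_1(R)$ is injective for all $n \geq 3$.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:descent}, we may assume that $R$ contains
$\overline{\bbF}_p$. Each element of the kernel is killed by a power of $n!$, by
Proposition \ref{prop:torsion}(1). It is trivial by Theorem \ref{thm:div}.

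(2) This holds for $n \geq \max(3,d+2)$ by Suslin's theorem \cite{Su77a}, and (1)
gives the remaining cases by descending induction.
\end{proof}

\subsection{Graded rings}
\label{subsec:graded}

Let $A = \bigoplus_{j \geq 0} A_j$ be a graded $\bbQ$-algebra. Denote by
$\widetilde W_n(A)$ and $\widetilde K_1(A)$ the kernels of the maps induced by
the projection $A \to A_0$.

\begin{corollary}\label{cor:graded}
For all $n \geq 3$, stabilization induces an isomorphism
$$
\widetilde W_n(A) \cong \bigoplus_{i=2}^n \widetilde K_1^{(i)}(A).
$$
In particular, if $A_0$ is local, then every stably elementary matrix of
$\SL_n(A)$ is elementary.
\end{corollary}

\begin{proof}
We use the Swan--Weibel homotopy $A \to A[t]$, which sends $a \in A_j$ to $at^j$.
It maps $\widetilde W_n(A)$ to $N_n(A)$ and $\widetilde K_1(A)$ to $NK_1(A)$, and
evaluation at $t=1$ undoes both maps. So $\widetilde K_1(A)$ is a direct summand
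of $NK_1(A)$, compatibly with the weights. By Theorem \ref{thm:main}, the group
$\widetilde W_n(A)$ embeds in the part of weights $2,\ldots,n$.

Let $\alpha$ lie in that part. Its image in $NK_1(A)$ is the class of some
$h(t) \in \SL_n(A[t])$, so that $h(1)$ has class $\alpha$. The image $h_0$ of
$h(1)$ in $\SL_n(A_0)$ has trivial class in $K_1(A_0)$. Hence $h(1)\,h_0^{-1}$ is
an element of $\widetilde W_n(A)$ with image $\alpha$.
\end{proof}

This applies, for instance, to a polynomial ring in any number of variables over
a local $\bbQ$-algebra. For cones, the eigenspaces have been computed by
Corti\~nas, Haesemeyer, Walker and Weibel, and we obtain a geometric description
of the groups $W_n$.

\begin{corollary}\label{cor:cone}
Let $A$ be the homogeneous coordinate ring of a smooth projective variety $X$
over a field of characteristic zero. For all $n \geq 3$, there is an exact
sequence of $\bbQ$-vector spaces
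$$
0 \to W_n(A) \to W_{n+1}(A) \to
\bigoplus_{j \geq 1} H^{n-1}(X,\Omega^n_{X/\bbQ}(j)) \to 0.
$$
\end{corollary}

\begin{proof}
Since $A_0$ is a field, $W_n(A) = \widetilde W_n(A)$. By
\cite[Sec.~1, 2]{CHWW13}, we have
\begin{equation}\label{eqn:cone}
\widetilde K_1^{(i)}(A) \cong
\bigoplus_{j \geq 1} H^{i-2}(X,\Omega^{i-1}_{X/\bbQ}(j))
\quad \text{for } i \geq 3.
\end{equation}
It remains to apply Corollary \ref{cor:graded}.
\end{proof}

\begin{example}\label{ex:quadric}
Let $F = \overline{\bbQ}$ and
$$
A = F[x_0,\ldots,x_{2r}]/(x_0^2+\cdots+x_{2r}^2), \qquad r \geq 2,
$$
so that $X$ is a smooth quadric of dimension $2r-1$. By \cite[Sec.~1]{CHWW13},
the space $\widetilde K_1^{(2)}(A)$ is a quotient of the cokernel of
$\Omega^1_A \to H^0_{\rm cdh}(A,\Omega^1)$. The latter module embeds in the module
of $1$-forms on the punctured cone \cite[Sec.~2]{CHWW13}. Since $\Omega^1_A$ has
projective dimension $1$ and $\dim A \geq 4$, it has depth at least $2$ at the
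vertex. So all these forms lie in $\Omega^1_A$, and
$\widetilde K_1^{(2)}(A)=0$.

For $q, j \geq 1$, the group $H^q(X,\Omega^p_X(j))$ vanishes unless $p+q = 2r-1$
and $j = p-q$, in which case it has dimension $1$; see \cite{Sn86}. By
(\ref{eqn:cone}), only the weight $r+1$ contributes. We conclude that
$$
\SL_n(A) = \E_n(A) \quad \text{for } 3 \leq n \leq r, \qquad
\SL_n(A)/\E_n(A) \cong (F,+) \quad \text{for } n \geq r+1.
$$
\end{example}

\end{document}
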